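\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@theorem
\makeatother

\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mat}{\operatorname{Mat}}

\begin{document}

\title{Finite dimensional Hopf actions on filtered quantizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
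Let $A$ be a filtered quantization of a finitely generated commutative domain over an algebraically closed field of characteristic zero, and let $Z$ be the center of its division algebra of quotients. We show that a finite dimensional Hopf algebra acting inner faithfully on $A$ is semisimple if and only if it acts on $Z$ through a group. If the reductions of $A$ modulo large primes are PI, it is then a group algebra. This extends the theorem of Cuadra, Etingof and Walton on Weyl algebras, and removes the nondegeneracy hypothesis from a later theorem of Etingof and Walton. Their reduction modulo prime powers is replaced by a multiplicity count in characteristic zero. We also show that inner faithful semisimple Hopf actions on division algebras are Hopf--Galois, which answers a question of Cuadra, Etingof and Walton in characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

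We work over an algebraically closed field $k$ of characteristic zero. Etingof and Walton \cite[Theorem 1.3]{EW1} proved that a semisimple Hopf algebra can act on a commutative domain only through a group algebra. Cuadra, Etingof and Walton obtained the same conclusion for the Weyl algebra $\mathbf A_n(k)$, first for semisimple Hopf algebras \cite[Theorem 4.1]{CEW1} and then for all finite dimensional ones \cite[Theorem 1.1]{CEW2}. The latter result also holds for differential operators on smooth affine varieties \cite[Theorem 1.2]{CEW2}. \par \smallskip

These algebras are \emph{filtered quantizations}: $\mathbb Z_+$-filtered algebras $A$ such that $\gr A$ is a finitely generated commutative domain. For this class, the strongest results we know of are those of Etingof and Walton \cite{EW3}. They assume that $A$ has \emph{PI reductions}, i.e., that its reductions modulo large primes satisfy a polynomial identity. Then semisimple Hopf actions on $A$ factor through group actions \cite[Theorem 1.2]{EW3}. So do all finite dimensional Hopf actions if $A$ is in addition \emph{nondegenerate} \cite[Theorem 1.7]{EW3}. This is an arithmetic condition on the centers of the reductions of $A$ modulo all powers of almost all primes. It holds when $\gr A$ is generically symplectic. Without PI reductions, results were available for actions that preserve the filtration; see \cite[Proposition 5.4]{EW1} and \cite[Corollary 3.4]{EW2}. \par \smallskip

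Some hypothesis is needed in the nonsemisimple case, since Sweedler's Hopf algebra acts inner faithfully on $k[z]$. (An action is \emph{inner faithful} if no nonzero Hopf ideal acts by zero.) We show that the center of the division algebra of quotients $\QQ_A$ is the only obstruction. Every finite dimensional Hopf action on $A$ extends to $\QQ_A$, so we state the result there.

\begin{theorem}\label{main}
Let $A$ be a filtered quantization, and let $H$ be a finite dimensional Hopf algebra acting inner faithfully on $\QQ_A$. Then the center $Z$ of $\QQ_A$ is $H$-stable, and the following conditions are equivalent:
\begin{enumerate}
\item[(a)] the action of $H$ on $Z$ factors through a group action;
\item[(b)] $H$ is semisimple.
\end{enumerate}
If $A$ has PI reductions, they are also equivalent to:
\begin{enumerate}
\item[(c)] $H$ is a group algebra.
\end{enumerate}
\end{theorem}

In particular, if $Z=k$, then no nonsemisimple finite dimensional Hopf algebra acts inner faithfully on $A$. This holds for every filtered quantization. Nondegeneracy forces $Z=k$ (Remark \ref{nondeg}), so Theorem \ref{main} contains \cite[Theorem 1.7]{EW3} as well as the two theorems of \cite{CEW2}. It also applies to algebras with a large center, such as $U(\mathfrak{sl}_n)$ and $\mathbf A_n(k[z_1,\dots,z_s])$.

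\begin{corollary}\label{cases}
Let a finite dimensional Hopf algebra $H$ act on a filtered quantization $A$, or on $\QQ_A$, and suppose that $Z$ consists of invariants (as is automatic if $Z=k$). The action factors through a group action in each of the following cases:
\begin{enumerate}
\item[(i)] $A$ has PI reductions; e.g., $A$ is the enveloping algebra of a finite dimensional Lie algebra, an algebra of twisted differential operators, a finite W-algebra or a spherical symplectic reflection algebra;
\item[(ii)] the terms of the filtration are finite dimensional, and $\gr A$ has Krull dimension at most two or is a polynomial algebra in three variables;
\item[(iii)] $H$ is pointed.
\end{enumerate}
\end{corollary}

Like \cite{EW1} and \cite[Section 3]{CEW2}, we study the image of the Galois map and its field of definition. The new points are these:
\begin{enumerate}
\item The implication (a)$\Rightarrow$(b) is proved in characteristic zero, with no Witt vectors and no polynomial identities. \vspace{3pt}
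\item Semisimplicity is detected by a multiplicity. We show that the trivial bimodule occurs only once in the image of the Galois map, by computing the characteristic cycle along the diagonal. \vspace{3pt}
\item Reduction modulo a prime enters only in (b)$\Rightarrow$(c), where it is applied to a finite system of equations.
\end{enumerate}
\par \smallskip

The last step rests on a statement about arbitrary division algebras.

\begin{theorem}\label{galois}
Let a finite dimensional Hopf algebra $H$ act inner faithfully on a division algebra $D$ over $k$. If $H$ is semisimple, or if the center of $D$ is $k$, then $D^H\subset D$ is a Hopf--Galois extension.
\end{theorem}

This answers \cite[Question 3.5]{CEW1} affirmatively in characteristic zero. The case of group algebras is due to Cuadra and Etingof \cite[Theorem 3.1]{CE}. Combined with another of their results, Theorem \ref{galois} also settles \cite[Question 5.9]{EW1}; see Corollary \ref{pidegree}. \par \smallskip

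One would like to have the equivalence of (a) and (c) for all filtered quantizations. We have not proved this. By Theorem \ref{main}, it is now a problem about semisimple Hopf algebras only. No filtered quantization without PI reductions is known to us. Whether one exists is an open question, raised in \cite{CEW1} and \cite[Question 1.1]{Et}; see \cite{Be,BL} for recent progress. \par \smallskip

Section \ref{prelim} collects the facts we need on invariants, symbols and reduction modulo a prime. Theorem \ref{galois} is proved in Section \ref{divsec}, and Theorem \ref{main} and Corollary \ref{cases} in Section \ref{proofmain}.

\section{Preliminary results}\label{prelim}

Unadorned tensor products are over $k$. The following notation is in force throughout: \medskip

\noindent $\bullet$ $H$ is a finite dimensional Hopf algebra over $k$, with antipode $S$. We write $\Delta$ and $\eps$ for the coproduct and counit of both $H$ and $H^*$, and $\Delta(h)=h_1\otimes h_2$; \smallskip

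\noindent $\bullet$ $D$ is a division algebra over $k$ with an inner faithful $H$-action, and $\rho:D\to D\otimes H^*$ is the corresponding coaction; \smallskip

\noindent $\bullet$ $C=D^H$ is the division algebra of invariants, and $[D:C]_l$, $[D:C]_r$ are the left and right dimensions of $D$ over $C$; \smallskip

\noindent $\bullet$ $Z$ is the center of $D$, and $E$ is the centralizer of $C$ in $D$; \smallskip

\noindent $\bullet$ $\BB=(D\otimes 1)\rho(D)$ is the image of the Galois map $D\otimes_CD\to D\otimes H^*$, $a\otimes b\mapsto (a\otimes 1)\rho(b)$. The extension $C\subset D$ is \emph{Hopf--Galois} if this map is bijective. \medskip

We use the following known results.
\begin{enumerate}
\item[(F1)] An $H$-action on an Ore domain extends uniquely to its division algebra of quotients \cite[Theorem 2.2]{SVO}.
\item[(F2)] Both $[D:C]_l$ and $[D:C]_r$ are at most $\dim H$ \cite[Corollary 2.3]{BCF}. The extension $C\subset D$ is Hopf--Galois if and only if $[D:C]_r=\dim H$; see \cite[Theorem 3.3]{CFM} or \cite[Theorem 8.3.7]{Mo}.
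\item[(F3)] A finite dimensional Hopf algebra is semisimple if and only if it has a left integral with nonzero counit \cite[Theorem 2.2.1]{Mo}. Over a field of characteristic zero, it is semisimple if and only if it is cosemisimple, and then $S^2=\id$ \cite{LR1,LR2}.
\item[(F4)] In a finite dimensional Hopf algebra, subbialgebras are Hopf subalgebras and biideals are Hopf ideals \cite[Proposition 7.6.1]{Ra}. So, by inner faithfulness, $H^*$ is generated as an algebra by the \emph{coefficients} $(\lambda\otimes\id)\rho(a)$, where $a\in D$ and $\lambda:D\to k$ is linear.
\end{enumerate}

\subsection{The centralizer of the invariants}

The division algebra $E$ is $H$-stable, because $(h\cdot a)c=h\cdot(ac)=h\cdot(ca)=c(h\cdot a)$ for $a\in E$ and $c\in C$. The next lemma is a classical device from the Galois theory of division rings.

\begin{lemma}\label{echelon}
Let $V$ be a finite dimensional $k$-vector space. Let $W\subset D\otimes V$ be a left $D$-subspace that is stable under right multiplication by $C$ in the first factor. Then $W$ is spanned over $D$ by $W\cap(E\otimes V)$.
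\end{lemma}

\begin{proof}
Identify $V$ with $k^n$ and take a basis of $W$ in reduced row echelon form. Let $w$ belong to this basis, and let $c\in C$. Then $cw-wc$ lies in $W$ and vanishes in all pivot positions, so it is zero. Thus the entries of $w$ lie in $E$.
\end{proof}

\subsection{Symbols}\label{symbols}

In this subsection, $A=\bigcup_{n\ge0}F_nA$ is a filtered quantization and $D=\QQ_A$. Let $K$ be the field of fractions of $\gr A$. The degree and the leading term on $A$ extend to group homomorphisms
$$
\deg:D^\times\to\mathbb Z,\qquad \sigma:D^\times\to K^\times .
$$
The degree defines a $\mathbb Z$-filtration on $D$, and $\gr D\subset K$ is the localization of $\gr A$ at its nonzero homogeneous elements. Let $K_0\subset K$ be the subfield generated by $\sigma(C^\times)$.

The following lemma adapts arguments of \cite[Section 4]{EW2} and \cite[Section 4.3]{CEW2}. The action is not assumed to preserve the filtration.

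\begin{lemma}\label{centralizer}
{\rm (i)} $K$ is a finite extension of $K_0$.

{\rm (ii)} $E=Z$. In particular, $Z$ is $H$-stable.
\end{lemma}

\begin{proof}
(i) Let $a\in D^\times$. By (F2), there is a nontrivial relation $\sum_ic_ia^i=0$ with $c_i\in C$. Its terms of maximal degree give a nontrivial polynomial relation for $\sigma(a)$ over $K_0$. So $K$ is algebraic over $K_0$. It is also finitely generated. \smallskip

(ii) Let $u\in E$, and suppose that the derivation $\delta=[u,-]$ is nonzero. The integers $\deg\delta(a)-\deg a$, for $\delta(a)\neq0$, are at most $\deg u$. Let $r$ be their maximum. Then $\delta$ induces a nonzero derivation of $\gr D$ of degree $r$. Its extension to $K$ vanishes on $K_0$. This is impossible, since $K/K_0$ is separable algebraic.
\end{proof}

\subsection{Reduction modulo a prime}\label{modp}

Let $A$ be a filtered quantization, and let $x_1,\dots,x_n\in A$ lift homogeneous generators of $\gr A$. We recall the setting of \cite[Section 2.1]{EW3}. For a suitable finitely generated subring $R\subset k$, the $R$-algebra $A_R$ generated by the $x_i$ is a finitely presented Noetherian domain, it is free over $R$, and $A_R\otimes_Rk=A$. Moreover, for every homomorphism $\psi:R\to\Fp$, the reduction $A_\psi=A_R\otimes_R\Fp$ is a filtered deformation of a finitely generated commutative domain. Write $D_\psi$ for its division algebra of quotients.

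By definition, $A$ has PI reductions if $A_\psi$ is PI whenever $p$ is large. These properties persist when $R$ is replaced by a larger finitely generated subring of $k$. We will use a theorem of Etingof \cite[Corollary 3.2(ii)]{Et}:
\begin{enumerate}
\item[(F5)] If $A_\psi$ is PI, then $D_\psi$ has dimension $m^2$ over its center, where $m$ is a power of $p$.
\end{enumerate}

\begin{lemma}\label{specialize}
Suppose that a finite system of noncommutative polynomial equations with coefficients in $A$ has a solution in $\QQ_A$. Then, after enlarging $R$, there are homomorphisms $\psi:R\to\Fp$, with $p$ arbitrarily large, such that the reduced system has a solution in $D_\psi$.
\end{lemma}

\begin{proof}
Enlarge $R$ so that the coefficients lie in $A_R$ and the solution lies in $\QQ_{A_R}$. Consider the set of all $\psi$, for all $p$. Its subsets $U_f=\{\psi:\psi(f)\ne0\}$, for $0\neq f\in R$, are nonempty and closed under finite intersections. So they belong to an ultrafilter $\mathcal U$. As $A_R$ is free over $R$, a nonzero element of $A_R$ has nonzero reduction on some $U_f$. Hence $A_R$ embeds in the ultraproduct $\prod_{\mathcal U}D_\psi$. This is a division ring, so $\QQ_{A_R}$ embeds in it as well. Therefore the reduced system is solvable for all $\psi$ in some member of $\mathcal U$. That member meets $U_{N!}$ for every $N$.
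\end{proof}

\section{Hopf actions on division algebras}\label{divsec}

In this section $D$ is arbitrary, and we prove Theorem \ref{galois}. Let
$$
I=\Big\{\sum_id_i\otimes h_i\in D\otimes H\ :\ \sum_id_i(h_i\cdot a)=0\ \text{ for all } a\in D\Big\}
$$
be the annihilator of $D$ in the smash product $D\#H$. It is a left $D$-subspace. It is stable under right multiplication by $C$ in the first factor, since $c(h\cdot a)=h\cdot(ca)$ for $c\in C$. By Lemma \ref{echelon},
\begin{equation}\label{annihilator}
I=DJ,\qquad\text{where } J=I\cap(E\#H).
\end{equation}

We need two lemmas. The first reduces the theorem to a question about the field of definition of $I$.

\begin{lemma}\label{defined}
If $I=D\otimes I_0$ for a subspace $I_0\subset H$, then $C\subset D$ is Hopf--Galois.
\end{lemma}

\begin{proof}
The subspace $I_0$ is the annihilator of $D$ in $H$. So it is an ideal, and $\eps(I_0)=0$. Let $h\in I_0$. For $a,b\in D$ we have $(h_1\cdot a)(h_2\cdot b)=h\cdot(ab)=0$. Thus $(h_1\cdot a)\otimes h_2\in I=D\otimes I_0$ for all $a$, which means that $\Delta(h)\in I_0\otimes H+H\otimes I_0$. By (F4) and inner faithfulness, $I_0=0$.

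Hence $D\#H$ embeds in the algebra $\End(D_C)$ of right $C$-linear endomorphisms of $D$. The latter has dimension $[D:C]_r$ as a left $D$-space. So $\dim H\le[D:C]_r$, and (F2) applies.
\end{proof}

The second lemma is a rigidity statement. Its proof is the usual averaging argument for separable algebras, in the spirit of Ocneanu rigidity \cite{ENO}.

\begin{lemma}\label{derivation}
Assume that $H$ is semisimple. Let $F\supset k$ be a field, and let $L$ be a finite dimensional division algebra over $F$ with an $F$-linear $H$-action. Then every $k$-derivation $\partial$ of $F$ extends to a derivation of $L$ that commutes with $H$.
\end{lemma}

\begin{proof}
For $a\in L$, let $t(a)$ be the trace over $F$ of the operator $\ell_a$ of left multiplication by $a$. We have $\ell_{h\cdot a}=h_1\ell_aS(h_2)$, and $S(h_2)h_1=\eps(h)$ because $S^2=\id$. So $t(h\cdot a)=\eps(h)t(a)$. The symmetric form $t(ab)$ is therefore $H$-invariant. It is nondegenerate, as $t(1)\ne0$.

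Let $\{x_i\}$ and $\{y_i\}$ be dual bases for this form. The isomorphism
$$
L\otimes_FL\to\End_F(L),\qquad x\otimes y\mapsto\big(b\mapsto x\,t(yb)\big),
$$
is $H$-linear for the adjoint action on the target, and it sends $\sum x_i\otimes y_i$ to the identity. So $\sum x_i\otimes y_i$ is $H$-invariant. Further,
\begin{equation}\label{casimir}
\sum ax_i\otimes y_i=\sum x_i\otimes y_ia\quad(a\in L),\qquad\sum x_iy_i=1.
\end{equation}
Indeed, both sides of the first identity are sent to $\ell_a$. The second follows from $t(a)=\sum t(y_iax_i)=t(a\sum x_iy_i)$.

Since $H$ is a product of matrix algebras over $k$, we have $L\cong F\otimes V$ as an $(F\otimes H)$-module, for some $H$-module $V$. Then $\nabla=\partial\otimes\id$ commutes with $H$, and $\nabla(fa)=\partial(f)a+f\nabla(a)$ for $f\in F$. Put
$$
\beta(a,b)=\nabla(ab)-\nabla(a)b-a\nabla(b),\qquad\gamma(a)=\sum x_i\,\beta(y_i,a).
$$
The map $\beta$ is $F$-bilinear and defines an $H$-linear map $L\otimes_FL\to L$. So $\gamma$ is $F$-linear and commutes with $H$. Multiply the cocycle identity
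$$
y_i\beta(a,b)-\beta(y_ia,b)+\beta(y_i,ab)-\beta(y_i,a)b=0
$$
on the left by $x_i$ and sum over $i$. By \eqref{casimir}, we obtain
$$
\gamma(ab)-\gamma(a)b-a\gamma(b)=-\beta(a,b).
$$
Thus $\nabla+\gamma$ is a derivation. It kills $1$, so it restricts to $\partial$ on $F$.
\end{proof}

\noindent{\it Proof of Theorem \ref{galois}}.
Suppose first that $Z=k$. The algebra $D\otimes E^{\rm op}$ is simple, and it maps to $\End(D_C)$ by left and right multiplications. So $\dim_kE\le[D:C]_r<\infty$, and $E=k$. Now \eqref{annihilator} and Lemma \ref{defined} give the result. (This case is an algebraic counterpart of the outerness of minimal actions on factors; cf.\ \cite{Va}.) \smallskip

Suppose next that $H$ is semisimple. Let $F$ be the center of $C$. It is a central subfield of $E$, and $H$ acts $F$-linearly on $E$. The algebra $C\otimes_FE$ is simple and maps to $D$, so $\dim_FE\le[D:C]_l<\infty$. By Maschke's theorem for smash products \cite[Theorem 7.4.2]{Mo}, the algebra $E\#H$ is semisimple. Hence its two-sided ideal $J$ is generated by a central idempotent $u$. Write $u=\sum_ju_j\otimes b_j$, where $\{b_j\}$ is a basis of $H$ and $u_j\in E$. We claim that $u_j\in k$.

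Let $\partial$ be a $k$-derivation of $F$, and extend it to $E$ by Lemma \ref{derivation}. Then $\partial\otimes\id$ is a derivation of $E\#H$. Derivations kill central idempotents, so $\partial(u_j)=0$. Let $\sum_if_iX^i$ be the monic minimal polynomial of $u_j$ over $F$. Applying $\partial$ gives the relation $\sum_i\partial(f_i)u_j^i=0$ of smaller degree. So $\partial(f_i)=0$ for all $i$. In characteristic zero, an element of $F$ killed by all $k$-derivations is algebraic over $k$. Thus $f_i\in k$, and then $u_j\in k$, as claimed.

So $u\in H$ and $J=E\otimes Hu$. By \eqref{annihilator}, $I=D\otimes Hu$, and Lemma \ref{defined} applies. \qed

\begin{corollary}\label{pidegree}
If a semisimple Hopf algebra $H$ acts inner faithfully on a PI domain of PI degree $m$ over $k$, then $H^*$ has PI degree at most $m^2$.
\end{corollary}

\begin{proof}
By (F1) and Theorem \ref{galois}, $H$ has a Hopf--Galois action on a division algebra of degree $m$. For such actions the bound is \cite[Corollary 4.4]{CE}.
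\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{cases}}\label{proofmain}

From now on $A$ is a filtered quantization and $D=\QQ_A$. We keep the notation of Subsection \ref{symbols}.

\subsection{Structure of the proof of Theorem \ref{main}}

There are three steps. \par \smallskip

1. The image $\BB$ of the Galois map is obtained by extension of scalars from a $Z$-subalgebra $B\subset Z\otimes H^*$ (Lemma \ref{algebraB}). The trivial bimodule occurs at most once in $\BB$ (Proposition \ref{multone}). It follows that $B$ has a left integral $e$ with $\eps(e)=1$ (Proposition \ref{integral}). \par \smallskip

2. If $H$ acts on $Z$ through a group, then $e$ is defined over $k$ (Proposition \ref{constant}). It is then an integral of $H^*$, so $H$ is semisimple. When $Z=k$ there is nothing to prove about the field of definition, and Subsection \ref{fieldsec} can be skipped. \par \smallskip

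3. If $H$ is semisimple, the action is Hopf--Galois by Theorem \ref{galois}. Comparing PI degrees modulo a prime then shows that all simple $H^*$-modules are one dimensional (Proposition \ref{basic}).

\subsection{The multiplicity of the trivial bimodule}

Set $B=\BB\cap(Z\otimes H^*)$. We also write $\eps$ for the map $\id\otimes\eps:B\to Z$.

\begin{lemma}\label{algebraB}
$B$ is a $Z$-subalgebra of $Z\otimes H^*$, and $\BB=D\otimes_ZB$.
\end{lemma}

\begin{proof}
By definition, $\BB$ is a left $D$-subspace stable under right multiplication by $\rho(D)$, which contains $C\otimes1$. Lemmas \ref{echelon} and \ref{centralizer}(ii) give $\BB=D\otimes_ZB$. As $B$ commutes with $D\otimes1$, the space $\BB$ is also stable under right multiplication by $D\otimes1$. So $\BB$ is a subalgebra of $D\otimes H^*$, and hence so is $B$.
\end{proof}

We make $\BB$ a $D$-bimodule by $a\cdot x\cdot b=(a\otimes1)\,x\,\rho(b)$. The proof of the next result uses the additivity of characteristic cycles, familiar from the theory of $\mathcal D$-modules.

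\begin{proposition}\label{multone}
In any finite chain of $D$-subbimodules of $\BB$, at most one successive quotient is isomorphic to the bimodule $D$.
\end{proposition}

\begin{proof}
Consider the $A$-subbimodule $M=(A\otimes1)\rho(A)$ of $\BB$, filtered by
$$
M_n=\sum_{i+j\le n}(F_iA\otimes1)\,\rho(F_jA).
$$
Then $\gr M$ is a cyclic module over the commutative Noetherian ring $\Gamma=\gr A\otimes\gr A$. Let $\pp$ be the kernel of the multiplication $\Gamma\to\gr A$. It is a prime ideal, and $\Gamma_\pp$ is the local ring of $K\otimes K$ at the diagonal. \smallskip

\emph{We first show that $(\gr M)_\pp$ has length at most one.} Let $c\in C^\times$, and write $c=s^{-1}a=bu^{-1}$ with $a,b,s,u\in A$. Since $\rho(c)=c\otimes1$,
$$
(a\otimes1)\rho(u)=(s\otimes1)\rho(cu)=(s\otimes1)\rho(b).
$$
Also $\deg a+\deg u=\deg s+\deg b$. So $\sigma(a)\otimes\sigma(u)-\sigma(s)\otimes\sigma(b)$ kills the generator of $\gr M$. Dividing by the unit $\sigma(s)\otimes\sigma(u)$ of $\Gamma_\pp$, we see that $\sigma(c)\otimes1-1\otimes\sigma(c)$ kills $(\gr M)_\pp$. Hence $(\gr M)_\pp$ is a quotient of the local ring of $K\otimes_{K_0}K$ at the diagonal. By Lemma \ref{centralizer}(i), $K/K_0$ is finite and separable, so this local ring is the field $K$. \smallskip

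Now let $N'\supset N''$ be $D$-subbimodules of $\BB$ with $N'/N''\cong D$. Put
$$
P=(M\cap N')/(M\cap N''),
$$
with the filtration $\{P_n\}$ induced from $M$. We view $P$ as an $A$-subbimodule of $D$. \smallskip

\emph{We show next that $(\gr P)_\pp\neq0$.} Take $x\in N'\setminus N''$, and write $x=\sum(d_i\otimes1)\rho(d_i')$. There are nonzero $s,u\in A$ such that all $sd_i$ and $d_i'u$ lie in $A$. Then $s\cdot x\cdot u$ lies in $M\cap N'$, and its image in $N'/N''\cong D$ is nonzero. So $P\neq0$.

The $\Gamma$-module $\gr P$ is a subquotient of $\gr M$, hence finitely generated. Let $p_j\in P_{n_j}$ lift finitely many nonzero homogeneous generators. Since $P_{-1}=0$, induction on $n$ gives
$$
P_n=\sum_j\ \sum_{i+i'\le n-n_j}(F_iA)\,p_j\,(F_{i'}A).
$$
Let $r=\max_j(\deg p_j-n_j)$, where $\deg$ is the degree in $D$. Then all nonzero elements of $P_n$ have degree at most $n+r$, and equality holds for some $p_j$. So the inclusion $P\subset D$ induces a nonzero map $\gr P\to\gr D\subset K$ of degree $r$. This map is $\Gamma$-linear, and $K=\Gamma_\pp/\pp\Gamma_\pp$. Hence $(\gr P)_\pp\ne0$. \smallskip

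Finally, a chain of subbimodules $N$ of $\BB$ gives a chain of submodules $\gr(M\cap N)$ of $\gr M$, and $\gr P=\gr(M\cap N')/\gr(M\cap N'')$. Two quotients isomorphic to $D$ would force $(\gr M)_\pp$ to have length at least two.
\end{proof}

\begin{proposition}\label{integral}
There is $e\in B$ such that $\eps(e)=1$ and $be=\eps(b)e$ for all $b\in B$. It satisfies
\begin{equation}\label{inteq}
\rho(a)\,e=(a\otimes1)\,e\qquad\text{for all } a\in D.
\end{equation}
\end{proposition}

\begin{proof}
Let $Z_\eps$ be the one dimensional right $B$-module given by $\eps$. By Lemma \ref{algebraB}, for $a\in D$ we can write
\begin{equation}\label{expand}
\rho(a)=\sum_i(a_i\otimes1)\beta_i\quad(a_i\in D,\ \beta_i\in B),\qquad\text{and then}\quad\sum_ia_i\eps(\beta_i)=a.
\end{equation}

If $X$ is a right ideal of $B$, then $D\otimes_ZX$ is a subbimodule of $\BB$. Suppose that $X'\supset X''$ are right ideals with $X'/X''\cong Z_\eps$. For $x\in X'$, \eqref{expand} gives $x\rho(a)\equiv(a\otimes1)x$ modulo $D\otimes_ZX''$. Thus the bimodule $D\otimes_Z(X'/X'')$ is isomorphic to $D$. By Proposition \ref{multone}, $Z_\eps$ occurs at most once among the composition factors of the right $B$-module $B$.

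The finite dimensional $Z$-algebra $B$ has a primitive idempotent $e$ with $\eps(e)=1$. Then $eB$ is the projective cover of $Z_\eps$. So $\dim_ZBe=\dim_Z\operatorname{Hom}_B(eB,B)$ is the multiplicity of $Z_\eps$ in $B$. Hence $Be=Ze$, and applying $\eps$ shows that $be=\eps(b)e$. Formula \eqref{inteq} now follows from \eqref{expand}.
\end{proof}

\subsection{The field of definition of the integral}\label{fieldsec}

\begin{proposition}\label{constant}
If the action of $H$ on $Z$ factors through a group action, then $e\in H^*$.
\end{proposition}

\begin{proof}
We cut out of $B$ a semisimple Hopf algebra over $Z$ that contains $e$, and show that it is defined over $k$. \smallskip

By hypothesis, $H$ acts on $Z$ through a Hopf quotient $kG$. We may assume that the finite group $G$ acts faithfully on $Z$. Then $(kG)^*$ is a Hopf subalgebra of $H^*$, and $(Z\otimes1)\rho(Z)=Z\otimes(kG)^*$ by the linear independence of automorphisms. This algebra lies in $B$ and commutes with both $D\otimes1$ and $\rho(D)$. Let $q\in(kG)^*$ be the characteristic function of $1\in G$. It is thus a central idempotent of $\BB$. It satisfies $\eps(q)=1$, $\rho(z)q=z\otimes q$ for $z\in Z$, and
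\begin{equation}\label{qeq}
\Delta(q)(q\otimes1)=(q\otimes1)\Delta(q)=\Delta(q)(1\otimes q)=q\otimes q.
\end{equation}
By \eqref{qeq}, the space $T=qH^*q$ is a coalgebra over $k$, with counit $\eps$ and coproduct
$$
\Delta'(f)=(q\otimes q)\,\Delta(f)\,(q\otimes q).
$$
We extend $\Delta$ and $\Delta'$ by $Z$-linearity. Put $B'=qB\subset Z\otimes T$. It is a $Z$-algebra with unit $q$, and it contains $e=qe$. \smallskip

\emph{$B'$ is a subcoalgebra of $Z\otimes T$.} The map $\rho'(a)=\rho(a)q=q\rho(a)q$ from $D$ to $D\otimes T$ is $Z$-linear, because $\rho(z)q=z\otimes q$. By \eqref{qeq}, both $(\rho'\otimes\id)\rho'(a)$ and $(\id\otimes\Delta')\rho'(a)$ are equal to
$$
(1\otimes q\otimes q)\,\big((\id\otimes\Delta)\rho(a)\big)\,(1\otimes q\otimes q).
$$
So $\rho'$ makes the $Z$-vector space $D$ a comodule over $Z\otimes T$. Its space of coefficients is $B'$, since $(D\otimes1)\rho'(D)=D\otimes_ZB'$. The coefficients of a comodule form a subcoalgebra. \smallskip

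\emph{$B'$ is a Hopf algebra over $Z$.} Coassociativity of $\rho$ gives $(\id\otimes\Delta)(\BB)\subset\BB\otimes H^*$. So $\Delta(b)$ commutes with $q\otimes1$ for every $b\in B$. For $b\in B'$ we have $b=qb=bq$, and \eqref{qeq} yields
$$
\Delta'(b)=\Delta(b)(q\otimes q)=\Delta(b)(q\otimes1)=(q\otimes1)\Delta(b).
$$
Hence $\Delta'$ is multiplicative on $B'$, and $B'$ is a bialgebra. For $b,b'\in B'$, another use of \eqref{qeq} gives
$$
\Delta'(b)(q\otimes b')=\Delta(b)\Delta(q)(1\otimes q)(1\otimes b')=\Delta(b)(1\otimes b').
$$
So the canonical map $b\otimes b'\mapsto\Delta'(b)(q\otimes b')$ of $B'\otimes_ZB'$ to itself is a restriction of the corresponding map for the Hopf algebra $Z\otimes H^*$. It is therefore injective, hence bijective. This means that $B'$ has an antipode. \smallskip

Now $e$ is a left integral of $B'$ with $\eps(e)=1$. By (F3), $B'$ is cosemisimple. So it is a sum of simple subcoalgebras of $Z\otimes T$. As $k$ is algebraically closed, these are obtained by extension of scalars from the simple subcoalgebras of $T$. Thus $B'=Z\otimes T'$, where $T'=B'\cap H^*$. By the uniqueness of integrals, $e$ is the only solution in $Z\otimes T'$ of the linear system
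$$
fe=\eps(f)e\quad(f\in T'),\qquad\eps(e)=1.
$$
This system is defined over $k$, so $e\in T'\subset H^*$.
\end{proof}

\subsection{Comparison of PI degrees}

The next argument is a variant of those in \cite[Section 4]{CEW1}. The bound on $[D_\psi:L]$ in it is obtained as in \cite[Sections 2.2 and 4.2]{CEW2}.

\begin{proposition}\label{basic}
If $A$ has PI reductions and $C\subset D$ is Hopf--Galois, then every simple $H^*$-module is one dimensional.
\end{proposition}

\begin{proof}
Let $V$ be a simple $H^*$-module of dimension $r$. Composing $\rho$ with the surjection $H^*\to\End(V)$ gives an algebra map $\phi:D\to\Mat_r(D)$. We identify $D$ with the scalar matrices. Then $\phi(c)=c$ for $c\in C$, and $D\phi(D)=\Mat_r(D)$ by the Galois property.

Let $0\ne s\in A$. Right multiplication by $\phi(s)$ is an injective endomorphism of the finite dimensional left $D$-space $D\phi(A)$, so it is bijective. It follows that $D\phi(A)=D\phi(D)=\Mat_r(D)$. In the same way, $CA=D$. So $D$ has a left $C$-basis $a_1=1,a_2,\dots,a_N$ consisting of monomials in the generators $x_i$ of Subsection \ref{modp}.

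Put $X_i=\phi(x_i)$. The following finitely many equations hold:
\begin{enumerate}
\item the matrices $X_i$ satisfy the defining relations of $A_R$;
\item $a_jx_i=\sum_lc_{ijl}a_l$ for certain $c_{ijl}\in C$;
\item for each $c=c_{ijl}$, there are noncommutative polynomials $s,b$ over $k$ and a matrix $Y$ with $s(X)Y=Ys(X)=1$ and $s(X)c=b(X)$;
\item each matrix unit is a left $D$-linear combination of certain monomials in the $X_i$.
\end{enumerate}
To obtain (3), write $c=s(x)^{-1}b(x)$ and apply $\phi$. We regard (1)--(4) as a system whose unknowns are the entries of the $X_i$ and of the matrices $Y$, the $c_{ijl}$, and the coefficients in (4). By Lemma \ref{specialize}, the reduced system has a solution in $D_\psi$, for some $\psi:R\to\Fp$ such that $p>N$ and $A_\psi$ is PI. We denote this solution, and reductions of elements of $A_R$, by bars.

Let $Z_\psi$ be the center of $D_\psi$. By (F5), $[D_\psi:Z_\psi]=m^2$ with $m$ a power of $p$. Let $L\subset D_\psi$ be the $Z_\psi$-subalgebra generated by the $\bar c_{ijl}$. It is a division algebra. By (2), the space $\sum_jL\bar a_j$ contains $1$ and is stable under right multiplication by $A_\psi$. So it contains $Z_\psi A_\psi=D_\psi$. Thus $[D_\psi:L]_l\le N<p$. This number divides $m^2$, and hence $L=D_\psi$.

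By (1), the matrices $\bar X_i$ define an algebra map $A_\psi\to\Mat_r(D_\psi)$. Let $\Lambda$ be the $Z_\psi$-span of its image. This is a finite dimensional $Z_\psi$-algebra, so it contains the inverse of any of its elements that is invertible in $\Mat_r(D_\psi)$. By (3), $\Lambda$ contains all the $\bar c_{ijl}$, and hence $L=D_\psi$. By (4), $\Lambda=\Mat_r(D_\psi)$.

By the Amitsur--Levitzki theorem, $A_\psi$ satisfies the standard identity of degree $2m$. This identity is multilinear, so it holds in $\Lambda$. But $\Lambda$ is central simple of degree $rm$, so it satisfies no identity of degree less than $2rm$. Therefore $r=1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The center $Z$ is $H$-stable by Lemma \ref{centralizer}(ii). \smallskip

(a)$\Rightarrow$(b). By Propositions \ref{integral} and \ref{constant}, there is $e\in H^*$ with $\eps(e)=1$ and $\rho(a)(1\otimes e)=a\otimes e$ for all $a\in D$. So the subalgebra $\{f\in H^*:fe=\eps(f)e\}$ contains all coefficients of $\rho$. By (F4), it is the whole of $H^*$. Thus $e$ is a left integral of $H^*$. By (F3), $H^*$ is semisimple, and so is $H$. \smallskip

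(b)$\Rightarrow$(a). Apply \cite[Theorem 1.3]{EW1} to the field $Z$. \smallskip

(b)$\Rightarrow$(c), when $A$ has PI reductions. The extension $C\subset D$ is Hopf--Galois by Theorem \ref{galois}. The algebra $H^*$ is semisimple by (F3), and its simple modules are one dimensional by Proposition \ref{basic}. So $H^*$ is a product of copies of $k$, and $H$ is a group algebra. \smallskip

(c)$\Rightarrow$(b) is Maschke's theorem. \qed

\subsection{Proof of Corollary \ref{cases}}

By (F1), we may consider the action on $\QQ_A$. Passing to a Hopf quotient, we may assume that it is inner faithful. Condition (a) of Theorem \ref{main} holds, so $H$ is semisimple.

In case (i), $H$ is a group algebra by Theorem \ref{main}. The listed algebras have PI reductions by the proof of \cite[Corollary 2.6]{EW3}. In case (ii), the reductions of $A$ are PI, by Bell \cite{Be} in dimension at most two and by Bell and Li \cite[Theorem 1.1]{BL} for three variables. So (i) applies. In case (iii), a quotient of a pointed Hopf algebra is pointed, and a pointed cosemisimple Hopf algebra is a group algebra. \qed

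\begin{remark}\label{nondeg}
In \cite[Definition 1.6]{EW3}, $A$ is called nondegenerate if it has PI reductions and, for almost all $p$, the only elements of $D_\psi$ that lift to central elements modulo every power of $p$ are the scalars. This implies $Z=k$. Indeed, let $s^{-1}a\in Z\setminus k$, with $a,s\in A$. Centrality amounts to the identities $as=sa$ and $ax_is=sx_ia$, which survive reduction modulo $p^m$. For generic $\psi$, the reductions of $a$ and $s$ modulo $p$ are linearly independent. So $s^{-1}a$ gives a nonscalar element that is central modulo every $p^m$.

The condition $Z=k$ is often easy to check. For instance, it holds if the Poisson center of $K$ is $k$. In that case every $z\in Z^\times$ has $\sigma(z)\in k^\times$, and so has degree zero. Then $z-\sigma(z)$ lies in $Z$ and cannot have degree zero, so it vanishes.
\end{remark}

\begin{example}
Let $\mathfrak g_\lambda$ be the Lie algebra with basis $h,y,z$ and brackets $[h,y]=y$, $[h,z]=\lambda z$, $[y,z]=0$, and let $A=U(\mathfrak g_\lambda)$. Since $\dim\mathfrak g_\lambda$ is odd, $\gr A$ is not generically symplectic. If $\lambda\notin\mathbb Q$, the Poisson center of $K$ is $k$. So every finite dimensional Hopf action on $A$, or on $\QQ_A$, factors through a group action.

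If $\lambda=1$, the center of $A$ is still $k$, but $yz^{-1}\in Z$. Let $g$ be the automorphism of $A$ that fixes $h$ and $y$ and sends $z$ to $-z$. Put $\xi(a)=yz^{-1}(a-g(a))$. Then $\xi$ is a nonzero skew derivation of $A$ with $\xi^2=0$ and $g\xi=-\xi g$. So Sweedler's Hopf algebra acts inner faithfully on $A$; compare \cite[Example 3.6]{EW2}. Thus the center of $\QQ_A$ cannot be replaced by the center of $A$ in Corollary \ref{cases}.
\end{example}

\end{document}
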